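# Exact hopping statistics for N hard discs in a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of hops, the exchanges of left–right order, for any number $N$ of hard discs moving by Newton's laws in a long, narrow box. When the length tends to infinity and the height then decreases to two diameters, the hops become $N-1$ independent Poisson processes with an explicit rate. First-passage times and inter-hop times then share one exponential law, and the fraction of rapid recrossings vanishes. No noise is added and no ergodicity is assumed. We also obtain closed forms for the mean hopping, wall collision and disc collision times of three discs in a finite box.

## I. Introduction

Particles in a channel slightly wider than two diameters pass one another only rarely, and these hops control their diffusion at long times [1]. The basic model of this process is a set of hard discs in a rectangular box.

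The equilibrium properties of two discs were computed by Speedy [2] and by Munakata and Hu [3]. Transition state theory predicts that their hopping time diverges as the inverse square of the clearance [2,4], in agreement with molecular dynamics [5]. The theory has been extended to many-particle channels [6]. It identifies the rate of first passage with the equilibrium flux through a dividing surface, and so it neglects recrossings.

Zapfe, Sanders and Rodríguez-Mota [7] used the billiard mean free time formula [8] to find exact mean times between hops and collisions for two discs. They did not treat more discs or the first-passage time. They left open how to exclude hops that follow each other in quick succession, and they examined the distribution of hopping times only numerically.

In this paper we extend their closed forms to three discs. Our main result goes beyond means: for every $N$ we find the joint law of all hops in a long box near the passing threshold. In this regime transition state theory is exact. To our knowledge, this has not been derived from Newtonian dynamics even for two discs.

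The main difficulty is the lack of a known mixing rate. Existing Poisson laws for billiards [9] rely on strong hyperbolic structures that are not available here. We show instead that long free flights randomize the heights of the discs, which yields a process resembling the random billiards of Ref. [10]. We then use the principle that equal hitting and return statistics force an exponential law [11], with a compactness argument in place of mixing rates, in the spirit of Ref. [12].

## II. Model: N hard discs in a rectangular box

We take $N\ge2$ discs of unit diameter and mass, with elastic collisions. Their centres $(x_i,y_i)$ lie in $[0,L]\times[0,H]$, where
$$H=1+\varepsilon .$$
The box thus has height $2+\varepsilon$. The velocity vector $p=(u,v)\in\mathbb R^N\times\mathbb R^N$ has unit length, as in Ref. [7]. In equilibrium, allowed positions and velocities are uniformly distributed.

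A *hop* occurs when $x_i=x_j$ for two discs. It has *rank* $k$ if these discs are the $k$th and $(k+1)$th from the left.

### A. Encounter dynamics

We remove the top and bottom walls by the standard unfolding (cf. [13]): $y_i$ ranges over $\mathbb R$, and the true height is its distance from $2H\mathbb Z$. We call $y_i/2H \bmod 1$ the *phase* of disc $i$.

For two neighbouring discs put $x=x_2-x_1$ and $\eta_\pm=y_1\pm y_2$. Away from other discs and from the end walls, $u_1+u_2$ is constant. The point $q=(x,\eta_+,\eta_-)$ then moves as a billiard outside two families of cylinders,
$$x^2+(\eta_\pm-2Hn)^2<1,\qquad n\in\mathbb Z .$$
An *encounter* starts when $x$ decreases to $1$ and ends when $|x|=1$ again. It is determined by the incoming velocity $a=\dot q$ and the two phases $\theta\in\mathbb T^2$.

During an encounter, $q$ stays in a square funnel
$$|\zeta_\pm|\le g(x):=H-\sqrt{1-x^2},$$
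where $\zeta$ is $\eta$ measured from the axis of the funnel. A collision with the family $\pm$ gives
$$\Delta\dot\zeta_\pm=-J\operatorname{sgn}\zeta_\pm,\qquad \Delta\dot x=Jg'(x),\qquad J>0. \tag{1}$$
Collisions push $q$ away from the plane $x=0$, so an encounter contains at most one hop.

## III. Mean event times for billiard models

We use three standard facts.

**Flux formula [8].** Let $V$ be the volume of configuration space. A surface of area $A$ is hit from one side at the equilibrium rate
$$\Lambda=\gamma_N\frac AV,\qquad \gamma_N=\langle\max(u_1,0)\rangle=\frac{\Gamma(N)}{2\sqrt\pi\,\Gamma(N+\frac12)} . \tag{2}$$
The hits are distributed by the flux measure, whose density is proportional to the normal speed. The flow between surfaces preserves this measure. We write $\langle\tau\rangle=1/\Lambda$ for the mean time per event.

**Palm inversion [14].** Consider a stationary sequence of events of rate $\Lambda$, and let $\tau_1$ be the first positive event time. The expectation $E^0$ given an event at time $0$ is invariant under the shift to the next event. If $f\ge0$ vanishes on trajectories without events, and $f_t$ is its value on the trajectory shifted by $t$, then
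$$Ef=\Lambda\,E^0\!\int_0^{\tau_1}f_t\,dt. \tag{3}$$

**Monotonicity [15].** A perturbation $(\delta q,\delta p)$ of a billiard trajectory obeys $\delta\dot q=\delta p$ in free flight. At a transversal collision with a convex cylinder,
$$(\delta q,\delta p)\mapsto\big(\mathcal R\,\delta q,\ \mathcal R(\delta p+K\delta q)\big). \tag{4}$$
Here $\mathcal R$ is the reflection, and $K$ is symmetric and nonnegative. The kernel of $K$ is spanned by the incoming velocity and the axis directions, and $K=0$ at a flat wall. Hence $Q=\delta q\cdot\delta p=\frac12\frac{d}{dt}|\delta q|^2$ never decreases.

## IV. Volumes and areas

Let $Y$ be the integral of $\delta(x_1-x_2)$ over configuration space, so that each pair has a hopping surface of area $\sqrt2\,Y$. The surface where some disc touches the right wall has area $\partial_LV$. For diameter $\sigma$, the disc contact surface has area $-\sqrt2\,\partial_\sigma V$. By scaling, this equals $\sqrt2(L\partial_L+H\partial_H-2N)V$ at $\sigma=1$.

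### A. Any number of discs

The allowed heights of two discs with the same $x$ form a set of area $\varepsilon^2$. Ignoring all other exclusions gives upper bounds on $V$ and $Y$. Requiring all other horizontal gaps to exceed $1$ gives lower bounds. For $L>N$,
$$(L-N)^N\le \frac V{H^N}\le L^N,\qquad (L-N)^{N-1}\le\frac{Y}{\varepsilon^2H^{N-2}}\le L^{N-1}. \tag{5}$$

### B. Three discs

For $N=3$ and $L,H\ge2$, Appendix A gives
$$\begin{aligned}V={}&(LH)^3-3\pi(LH)^2+4LH(L+H)+\Big(2\pi^2+\tfrac{3\sqrt3\pi}4-\tfrac32\Big)LH\\&-\Big(\tfrac{8\pi}3+\tfrac{27\sqrt3}5\Big)(L+H)+\tfrac{79\pi}{32}+\tfrac{9\sqrt3}8+\tfrac83,\end{aligned} \tag{6}$$
$$\begin{aligned}Y={}&L^2H\varepsilon^2-L\Big[2\pi\varepsilon^2-\Big(\tfrac83+3\sqrt3-\tfrac{4\pi}3\Big)\varepsilon+\tfrac{19\pi}{12}-\tfrac{9\sqrt3}4\Big]\\&+\tfrac83\varepsilon^2-\tfrac{31}{24}\varepsilon+\tfrac{41}{120}.\end{aligned} \tag{7}$$

## V. Exact mean times

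Hopping surfaces are crossed from both sides. Counting the events of all discs together, Eq. (2) gives
$$\langle\tau_{\rm hop}\rangle=\frac{V}{\sqrt2\,\gamma_NN(N-1)Y},\qquad \langle\tau_{\rm wall}\rangle=\frac V{\gamma_N\partial_LV},$$
$$\langle\tau_{\rm coll}\rangle=\frac{V}{\sqrt2\,\gamma_N(L\partial_L+H\partial_H-2N)V}.$$
With $\gamma_3=8/(15\pi)$ and Eqs. (6) and (7), these are closed forms for three discs.

For two discs, $Y=L\varepsilon^2$ and $\langle\tau_{\rm hop}\rangle=3\pi V/(4\sqrt2L\varepsilon^2)$. This agrees with the general formula and the appendix of Ref. [7]. The hopping time displayed in its main text is smaller by a factor $\sqrt2$.

For general $N$, define
$$\lambda=\frac{\sqrt2\,N\gamma_N\,\varepsilon^2}{H^2L}. \tag{8}$$
Equation (5) then gives
$$(1-N/L)^N\le (N-1)\lambda\,\langle\tau_{\rm hop}\rangle\le(1-N/L)^{-N}. \tag{9}$$

## VI. Probability distributions

The *record* of a time interval is the list of times and ranks of the hops in it.

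**Theorem.** *Fix $N\ge2$, start the discs in equilibrium, and measure time in units of $1/\lambda$. As $L\to\infty$ and then $\varepsilon\to0$, the hops of ranks $1,\dots,N-1$ converge in law to independent Poisson processes of rate one. That is, for every bounded continuous function $f$ of the record of a bounded interval,*
$$\lim_{\varepsilon\to0}\ \limsup_{L\to\infty}\ \big|Ef-E_{\rm Poisson}f\big|=0 .$$
*In the same limit, the first-passage time from equilibrium and the time between hops satisfy, for every $t>0$,*
$$P\big(\tau_1>t\langle\tau_{\rm hop}\rangle\big)\to e^{-t},\qquad P^0\big(\tau_1>t\langle\tau_{\rm hop}\rangle\big)\to e^{-t}. \tag{10}$$

The order of the discs therefore evolves by random adjacent transpositions. An interior disc leaves its cage at rate $2\lambda$. For two discs, the autocorrelation of $\operatorname{sgn}(x_2-x_1)$ becomes $e^{-2\lambda t}$.

Equation (10) also answers the recrossing question of Ref. [7] in this regime. The hops that are followed by another within a time $o(\langle\tau_{\rm hop}\rangle)$ form a vanishing fraction of all hops.

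The rest of this section proves the theorem. We assume $\varepsilon<1/4$.

### A. Passage through the neck

**Lemma 1.** *Let $\varepsilon\ge0$ and $|a|=1$. On any part of an encounter where $x$ is monotone, positive and at least $\sqrt\varepsilon$,*
$$\int\frac{|\dot\zeta|^2}{x}\,dt\le13 .$$
*Consequently, for $\varepsilon>0$, an encounter containing a hop ends with*
$$|\dot\zeta|^2\le 26/\ln(1/\varepsilon). \tag{11}$$

*Proof.* In this range $g\le2x^2$, $g'\ge x$ and $|\zeta|\le3x^2$. Put $\Phi=\zeta\cdot\dot\zeta/x+2\dot x$, so that $|\Phi|\le5$. By Eq. (1), a collision changes $\Phi$ by $J(2g'-g/x)\ge0$. In free flight, $\dot\Phi\ge|\dot\zeta|^2/x-3|\dot x|$. Integration gives the bound $10+3$.

After a hop, $|\dot x|$ never decreases, so $|\dot\zeta|$ never increases. Between $|x|=\sqrt\varepsilon$ and $|x|=1$ we have $\int dt/|x|\ge\frac12\ln(1/\varepsilon)$. This gives Eq. (11). ∎

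Call an encounter *regular* if it ends after finitely many collisions, meets no tangency or edge, and has $\dot x\ne0$ on every free flight. Its outcome then depends analytically on $(a,\theta,\varepsilon)$ nearby.

To an encounter with collisions we attach a group $\mathcal G$. If only the family $\pm$ is hit, $\mathcal G$ consists of the rotations of $(\dot x,\dot\eta_\pm)$. If both families are hit, $\mathcal G=SO(3)$. The outgoing velocity lies on the circle or sphere $\mathcal Ga$.

**Lemma 2** (Appendix B). *Near a regular encounter with collisions, the map from $\theta$ to the outgoing velocity is a submersion into $\mathcal Ga$. For $\varepsilon>0$, almost every $(a,\theta)$ is regular. For $\varepsilon=0$ and every incoming $a$, almost every $\theta$ is regular.*

### B. The random-phase process

Measure horizontal distance and time in units of $L$. Consider points $0\le\xi_1\le\dots\le\xi_N\le1$ with velocities $p=(u,v)$, moving by $\dot\xi=u$ and reflecting at the ends. When two points meet, draw independent uniform phases and replace their velocities by the outcome of the corresponding encounter. If it contains a hop, record the hop and exchange the two indices.

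Let $Z_n$ be the state just after the $n$th meeting or reflection, and let $P_\varepsilon$ be the transition operator of this chain. Each step preserves the normalized flux measure $\mu$, which does not depend on $\varepsilon$. The uniform distribution $\rho$ of $(\xi,p)$ is therefore stationary in continuous time. By Poincaré recurrence, events almost surely do not accumulate.

Under $\rho$, each gap has density $N$ at zero, so each neighbouring pair meets at rate $\sqrt2N\gamma_N$. The flux through the necks at $x=0$ is a fraction $\varepsilon^2/H^2$ of the incoming flux. Hops of each rank thus have rate $\lambda_0=L\lambda$.

The next lemma connects this process to the Newtonian system.

**Lemma 3** (Appendix C). *Fix $\varepsilon,S>0$, and let $f\ge0$ be a bounded continuous function of the record of $[0,S]$. Let $\mathcal C$ be the event that every encounter in $[0,S]$ contains a collision. Then the Newtonian and random-phase expectations satisfy*
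$$\liminf_{L\to\infty}Ef\ge E_\rho[f\,\mathbf 1_{\mathcal C}].$$

Two further lemmas express loss of memory, uniformly as the neck closes. Let $\nu_k$ be the law of the state just after a hop of rank $k$ in the stationary random-phase process.

**Lemma 4** (Appendix D). *If $0\le\varphi_\varepsilon\le1$ and $P_\varepsilon\varphi_\varepsilon-\varphi_\varepsilon\to0$ in $L^1(\mu)$ as $\varepsilon\to0$, then $\varphi_\varepsilon-\mu(\varphi_\varepsilon)\to0$ in $L^1(\mu)$.*

**Lemma 5** (Appendix D). *For every $\delta>0$ there are $n$ and $C$ with the following property for all small $\varepsilon$. Starting from $\nu_k$, there is an event of probability at least $1-\delta$, determined by the first $n$ steps, on which these steps contain no hop and take time at most $C$. The law of $Z_n$ restricted to this event is at most $C\mu$.*

### C. The Poisson limit

In the random-phase process, let $\tau_1,\tau_2,\dots$ be the successive waiting times for hops, and let $\kappa_1,\kappa_2,\dots$ be their ranks. Fix numbers $s_j>0$ and functions $0\le f_j\le1$, and put
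$$\varphi_\varepsilon(z)=E_z\prod_{j=1}^re^{-s_j\lambda_0\tau_j}f_j(\kappa_j),\qquad c_\varepsilon=\mu(\varphi_\varepsilon).$$
The product is zero if there are fewer than $r$ hops.

Let $t_1$ be the time of the first event. The Markov property gives
$$\|P_\varepsilon\varphi_\varepsilon-\varphi_\varepsilon\|_{L^1(\mu)}\le P_\mu(\text{the first event is a hop})+E_\mu\big(1-e^{-s_1\lambda_0t_1}\big)\to0 .$$
By Lemma 4, $\varphi_\varepsilon-c_\varepsilon\to0$ in $L^1(\mu)$. Along a free flight, $\varphi_\varepsilon$ changes by a factor tending to one, so $\rho(\varphi_\varepsilon)=c_\varepsilon+o(1)$. Lemma 5 and the Markov property at step $n$ give $\limsup|\nu_k(\varphi_\varepsilon)-c_\varepsilon|\le\delta$ for every $\delta$. Hence
$$\rho(\varphi_\varepsilon)=c_\varepsilon+o(1),\qquad \nu_k(\varphi_\varepsilon)=c_\varepsilon+o(1)\quad\text{for all }k. \tag{12}$$

Now apply Eq. (3) with $\Lambda=(N-1)\lambda_0$:
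$$\rho(\varphi_\varepsilon)=\frac{N-1}{s_1}\,E^0\Big[\big(1-e^{-s_1\lambda_0\tau_1}\big)f_1(\kappa_1)\prod_{j\ge2}e^{-s_j\lambda_0\tau_j}f_j(\kappa_j)\Big].$$
Let $c'_\varepsilon$ be the constant for the shorter list $(s_j,f_j)_{j\ge2}$, with $c'_\varepsilon=1$ if $r=1$. Shift invariance of $E^0$ and Eq. (12) turn the last identity into
$$s_1c_\varepsilon=c'_\varepsilon\sum_kf_1(k)-(N-1)c_\varepsilon+o(1).$$
By induction on $r$,
$$\rho(\varphi_\varepsilon)\to\prod_{j=1}^r\frac{\sum_kf_j(k)}{s_j+N-1}.$$
Thus the $\lambda_0\tau_j$ become independent exponential variables of rate $N-1$, with independent uniform ranks. This is the Poisson limit for the random-phase process.

### D. Return to Newtonian dynamics

An encounter without collisions is necessarily a hop. At a hop with $|a|=1$, the flux measure makes $\dot\zeta$ uniform in the unit disc. By Eq. (11), the fraction of hops without collisions is therefore at most $26/\ln(1/\varepsilon)$.

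Take $S=T/\lambda_0$ and $0\le f\le1$. Applying Lemma 3 to $f$ and to $1-f$ gives
$$\limsup_{L\to\infty}|Ef-E_\rho f|\le 1-P_\rho(\mathcal C)\le\frac{26(N-1)T}{\ln(1/\varepsilon)} .$$
This proves the Poisson limit. With Eq. (9), it also proves the first part of Eq. (10).

For the Newtonian system, Eq. (3) gives
$$P\big(\tau_1\le t\langle\tau_{\rm hop}\rangle\big)=\int_0^tP^0\big(\tau_1>s\langle\tau_{\rm hop}\rangle\big)\,ds .$$
The left side tends to $1-e^{-t}$. The integrand is monotone, so it tends to $e^{-s}$ for every $s>0$. ∎

## VII. Conclusions

We have obtained closed forms for the mean event times of three discs, and the limiting law of hopping for any number of discs. In that limit, the flux formula gives the rate of first passage as well as the mean frequency of hops.

Some limit is needed for an exponential law. In a fixed long box, states with all horizontal gaps above $2$ and all $|u_i|<1/(2t)$ have no hop before time $t$. Hence $P(\tau_1>t)\ge ct^{-N}$ for large $t$.

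Our theorem concerns convergence in law, with $L\to\infty$ taken first. It does not cover $\varepsilon\to0$ at fixed $L$, and it does not establish convergence of the untruncated mean first-passage time. These questions remain open.

## Appendix A: Volume and area for three discs

### 1. Volume

Inclusion–exclusion over overlapping pairs gives
$$V=(LH)^3-3LH\,I_{\rm pair}+3I_{\rm chain}-I_{\rm triangle}.$$
A cluster with extents $R_x,R_y\le2$ has a set of allowed translations of area $(L-R_x)(H-R_y)$. Each integral therefore has the form $c_0LH-c_1(L+H)+c_2$, where $c_0,c_1,c_2$ are the integrals of $1$, $R_x$ and $R_xR_y$ over relative positions. This is the known decomposition into bulk, wall and corner terms [16]. For earlier work on the equilibrium statistics of three discs, see Ref. [17].

| cluster | $c_0$ | $c_1$ | $c_2$ |
|---|---|---|---|
| pair | $\pi$ | $\frac43$ | $\frac12$ |
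| chain | $\pi^2$ | $\frac{4\pi}3+\frac{128}{45}$ | $\frac{59\pi}{48}+\frac89$ |
| triangle | $\pi^2-\frac{3\sqrt3\pi}4$ | $\frac{4\pi}3+\frac{128}{15}-\frac{27\sqrt3}5$ | $\frac{39\pi}{32}-\frac{9\sqrt3}8$ |

These entries give Eq. (6). To derive the last two rows, note that for three points $2R_x$ is the sum of the absolute $x$-components of the three sides.

**Chain.** Let $\mathbf r,\mathbf s$ range over the unit disc, and put $\mathbf d=\mathbf r-\mathbf s$. The integrals of
$$|r_x|,\quad|d_x|,\quad|r_xr_y|,\quad|r_xs_y|,\quad|d_xd_y|,\quad|r_xd_y|$$
are, in order, $4\pi/3$, $256/45$, $\pi/2$, $16/9$, $\pi$ and $35\pi/48$. The second uses the classical mean distance $128/(45\pi)$ in a unit disc. The last uses $\int_{-1}^1(1-y^2)|y-t|\,dy=\frac12+t^2-\frac16t^4$.

**Triangle.** Let $\Omega(s)$ be the area of the lens common to two discs of radius $1$ at distance $s$. Then $\Omega(1)=\frac{2\pi}3-\frac{\sqrt3}2$ and $\Omega'=-\sqrt{4-s^2}$. Integration by parts gives the moments $M_j=\int_0^1s^j\Omega\,ds$:
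$$M_1=\tfrac\pi2-\tfrac{3\sqrt3}8,\qquad M_2=\tfrac{2\pi}9+\tfrac{64}{45}-\tfrac{9\sqrt3}{10},\qquad M_3=\tfrac\pi3-\tfrac{3\sqrt3}8 .$$
We have $c_0=2\pi M_1$ and $c_1=6M_2$.

For unit vectors $e,e'$ whose lines meet at an angle $\alpha\le\pi/2$, the rotational average of $|e_xe'_y|$ is $(\cos\alpha+\alpha\sin\alpha)/\pi$. For an acute triangle with sides $l_i$ and area $\Delta$, the average of $R_xR_y$ is therefore $\sum l_i^2/2\pi+\Delta$. An obtuse angle $\pi/2+\phi$ between sides $l_1,l_2$ adds $(l_1l_2\sin\phi-2\Delta\phi)/\pi$.

The term $\sum l_i^2/2\pi$ integrates to $3M_3$. For the other two terms, scale the longest side to a unit horizontal segment, which gives a factor $3\cdot2\pi\int_0^1s^5ds=\pi$. The third vertex ranges over a lens on which $\int|y|=5/12$, so the term $\Delta$ gives $5\pi/24$.

Obtuse triangles have their third vertex in the disc with this segment as diameter. There $l_1l_2\sin\phi$ equals $\frac14$ minus the squared distance to the centre, and it integrates to $\pi/32$. Also, $\phi$ equals $\pi/2$ minus the two base angles. Since $\int|y|=1/6$ and $\int|y|\beta=\pi/32$ for either base angle $\beta$, we get $\int|y|\phi=\pi/48$. Thus $c_2=3M_3+5\pi/24+\pi/96$.

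### 2. Hopping area

Place discs 1 and 2 on a vertical line, at a distance $s\ge1$. Inclusion–exclusion for disc 3 gives
$$\begin{aligned}Y={}&L^2H\varepsilon^2-\int_{|\mathbf r|<1}(L-|r_x|)\big[\varepsilon^2+(\varepsilon-|r_y|)^2\big]d\mathbf r\\&+2\int_1^2(H-s)\Big[L\,\Omega(s)-\Big(\tfrac43-s+\tfrac{s^3}{12}\Big)\Big]ds .\end{aligned}$$
The last parenthesis is the integral of $|x|$ over the lens. Inserting $\int_1^2\Omega=\frac{3\sqrt3}2-\frac{2\pi}3$ and $\int_1^2s\,\Omega=\frac{3\sqrt3}8$ gives Eq. (7).

## Appendix B: Regular encounters

We prove Lemma 2.

**Rank.** Vary the starting point with $a$ fixed, so that $\delta p=0$ initially. If $\delta p=0$ also at the end, then $Q$ vanishes throughout. By Eq. (4), this happens exactly when, at each collision, $\delta q$ lies in the plane spanned by the velocity and the cylinder axis.

Collisions with a single family carry these planes into one another, so in that case the kernel has dimension two. If both families occur, some flight joins collisions of different families. Since $\dot x\ne0$ on this flight, its two planes meet only in the flow direction. The flow is transversal to $x=1$, so the rank with respect to $\theta$ is one or two respectively. This is the dimension of $\mathcal Ga$.

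**Exceptional phases.** Fix any $a$. Consider phases for which the first $n$ collisions are transversal, avoid edges, and are preceded by flights with $\dot x\neq0$. The rank calculation shows that $\dot x=0$ on the next flight only for a null set.

Since $Q\ge0$, the length $|\delta q|$ never decreases. Hence $(\theta,t)\mapsto q$ is a local diffeomorphism on that flight. The preimage of an edge is a curve, whose projection to $\theta$ is null. Tangencies are critical points of the projection to $\theta$ of the preimage of a cylinder, so they give a null set by Sard's theorem.

**No accumulation.** On one side of $x=0$, the normals of the two families have nonnegative scalar products. After a collision with one face, collisions with the other family therefore keep $q$ moving away from the tangent plane at that collision. The same face cannot be hit again before the opposite face is hit. Collisions thus cannot accumulate where $g$ is bounded below.

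**Termination.** For $\varepsilon>0$, almost every encounter ends, because the funnel has finite phase volume at each speed.

For $\varepsilon=0$, an encounter that does not end has $\dot x<0$ either forever or until $x$ reaches $0$. In both cases $\int dt/x=\infty$. During this approach $|\dot\zeta|$ never decreases, so Lemma 1 forces $\dot\zeta\equiv0$. The trajectory is then the axis of the funnel, which corresponds to a null set of phases. ∎

## Appendix C: The long-box limit

We prove Lemma 3, keeping the disc labels fixed throughout.

### 1. Broken trajectories

Describe a random-phase history with $n$ encounters by
$$\omega=(\xi,p,\theta_0,\dots,\theta_n).$$
Here $\theta_0\in\mathbb T^N$ lists the initial phases, and $\theta_j\in\mathbb T^N$ lists the phases of all discs at the start of encounter $j$. The probability measure $d\omega$ is uniform.

Almost every history in $\mathcal C$ has regular encounters, at times $0=t_0<t_1<\dots<t_n<S$, and no simultaneous events. It has a connected neighbourhood $B$ on which the sequence of events and collisions is constant.

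For $\omega\in B$ and large $L$, start the discs at $x=L\xi$ with velocities $p$ and phases $\theta_0$. Follow Newtonian dynamics, but halfway to each encounter shift the heights so that encounter $j$ starts with phases $\theta_j$. This *broken trajectory* has the same velocities and hops as $\omega$. Its event times solve linear equations and are affine in $L$, with leading terms $Lt_j$.

Let $\ell_j$ be the phases that would be reached without the $j$th shift, minus $\theta_j$. Then
$$\ell_j=LF_j(\omega)+G_j(\omega),\qquad F_j=\frac{(t_j-t_{j-1})\,v^{(j-1)}}{2H},$$
where $v^{(j)}$ is the vertical velocity vector after encounter $j$. Both $F$ and $G$ are analytic and independent of $L$.

The broken trajectory is a true trajectory exactly when $\ell\in\mathbb Z^{Nn}$. The derivative of $\ell$ with respect to $(\theta_1,\dots,\theta_n)$ is triangular, with diagonal entries $-1$. For $\psi\in C_c^\infty(B)$, the equilibrium expectation of $\psi(\omega)$ over these true trajectories is therefore $(LH)^N/V$ times
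$$\int\psi\sum_{l\in\mathbb Z^{Nn}}\delta(\ell-l)\,d\omega=\sum_{m\in\mathbb Z^{Nn}}I_m,\qquad I_m=\int\psi\,e^{2\pi i\,m\cdot(LF+G)}\,d\omega .$$
The prefactor tends to one by Eq. (5).

We show below that, after removing a closed null set from $B$, the $I_m$ have a summable bound independent of $L$, and that $I_m\to0$ for $m\ne0$. The sum then tends to $\int\psi\,d\omega$. Different histories give different true trajectories, and the rescaled records converge uniformly on compact sets. A partition of unity then proves Lemma 3.

### 2. A uniform bound on the Fourier terms

We first claim that for each $\omega\in B$ and $e\in\mathbb R^{Nn}$, the equation $d\ell(\delta\omega_L)=e$ has a solution that stays bounded as $L\to\infty$.

By linearity, it suffices to change one shift. We seek a perturbation of the $2N$-dimensional billiard trajectory with a prescribed jump $h$ in $\delta q$ at that shift, and with $\delta q=0$ at times $0$ and $LS$.

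Perturbations with $\delta q(0)=0$ satisfy $\delta q=D(t)\delta p$, with $D$ symmetric and positive. In free flight, $D$ increases by the elapsed time. At a collision, Eq. (4) replaces it by $\mathcal R(D^{-1}+K)^{-1}\mathcal R$. The shift is a time of order $L$ away from all disc collisions. Just before it, therefore, $\delta q=D_-\delta p$ with $cL\le D_-\le SL$. By time reversal, just after it $\delta q=-D_+\delta p$, with the same bounds.

The required jump is obtained with
$$\delta p=-(D_-+D_+)^{-1}h,$$
and then $\delta q$ is bounded on both sides of the shift. We have $Q\ge0$ before the shift and $Q\le0$ after it, so $\delta q$ is bounded at all times. The encounters start transversally, so all $\delta\theta_j$ are bounded, and the initial $\delta p$ is $O(1/L)$. Its radial part can be dropped, since rescaling $p$ does not change $\ell$. This proves the claim.

A limit point $U$ of $\delta\omega_L$ satisfies $dF\,U=0$ and $e-dG\,U\in\operatorname{Im}dF$. Thus
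$$dG(\ker dF)+\operatorname{Im}dF=\mathbb R^{Nn}.$$
Remove the closed null set where the analytic matrix $dF$ has less than its maximal rank. Elsewhere, for each basis vector $e_i$, there are smooth vector fields $U_i,U_i'$ with
$$dF\,U_i=0,\qquad dG\,U_i+dF\,U_i'=e_i .$$
Then $d\ell(U_i+U_i'/L)=e_i+O(1/L)$, together with all derivatives, on the support of $\psi$.

Linear combinations of these fields give fields $X_i$ with $d\ell(X_i)=e_i$, whose derivatives are bounded uniformly for large $L$. Repeated integration by parts gives $|I_m|\le C_r|m|^{-r}$ for every $r$.

### 3. Absence of resonances

We show that $m\cdot F$ is not constant on $B$ when $m\ne0$. By analyticity, its gradient is then nonzero almost everywhere, and $I_m\to0$ by the Riemann–Lebesgue lemma.

Unfold the horizontal coordinates as well. Encounter $j$ then occurs on a fixed hyperplane $b_j\cdot\xi=n_j$, where $b_j$ has two nonzero entries, each $\pm1$. The velocities satisfy $p^{(j)}=R_jp^{(j-1)}$, with $R_j$ in the group $\mathcal G_j$ of that encounter.

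As a function of $(\xi,p,R_1,\dots,R_n)$, the quantity $m\cdot F$ is a polynomial divided by $\prod_jb_j\cdot u^{(j-1)}$. Suppose it is constant on $B$. By Lemma 2 and invariance under rescaling of $p$, it is constant on an open subset of the connected analytic manifold $\mathbb R^N\times\mathbb R^{2N}\times\prod\mathcal G_j$. It is therefore constant wherever the denominator is nonzero.

Call a polygonal path $\xi(t)$ *admissible* if its $j$th corner lies on the $j$th hyperplane, is reached transversally, and has a velocity jump parallel to $b_j$. Fix such a path and take $v^{(0)}=M\hat v$, where the $|\hat v_i|$ are distinct. For large $M$, each horizontal jump can be produced by a rotation in $\mathcal G_j$ that changes $v$ by $O(1/M)$. Divide $m\cdot F$ by $M$, let $M\to\infty$, and vary $\hat v$. This gives
$$\sum_j(t_j-t_{j-1})\,m_j=0 \tag{13}$$
for every admissible path.

The corner times can be varied independently. Indeed, minimize $\int_0^S|\dot\xi|^2dt$ with fixed endpoints, subject to $b_j\cdot\xi(t_j)=n_j$. The unique minimizer is characterized as the polygon with velocity jumps parallel to $b_j$, and it depends continuously on the $t_j$. The horizontal path of $\omega$ is such a minimizer, so all nearby times give admissible paths. Equation (13) now forces $m=0$. ∎

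## Appendix D: Loss of memory

We use one observation twice. A ray that hits a cylinder close to its crest $x=1$, away from the other family, leaves after that single collision. Its outgoing velocity is close to the *mirror velocity* $(-\dot x,\dot\eta_+,\dot\eta_-)$. For either family, these collisions give a positive density on an arc around the mirror velocity in the corresponding circle. The arc and a lower bound on the density can be chosen locally uniformly in $a$, and independently of $\varepsilon\in[0,1/4)$.

### 1. Almost invariant functions

We prove Lemma 4. Extend $\varphi_\varepsilon$ to be constant along free flights. By stationarity,
$$E_\mu|\varphi_\varepsilon(Z_1)-\varphi_\varepsilon(Z_0)|^2\le2\|\varphi_\varepsilon-P_\varepsilon\varphi_\varepsilon\|_{L^1(\mu)}\to0 .$$
Every sequence $\varepsilon\to0$ therefore has a subsequence along which the change of $\varphi_\varepsilon$ tends to zero across almost every wall reflection and almost every single collision of the kind just described.

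Write $z\sim z'$ if $\varphi_\varepsilon(z)-\varphi_\varepsilon(z')\to0$ along this subsequence. By bounded convergence, it suffices to show that one equivalence class has full measure.

**Spheres.** At a meeting, fix all variables except the direction of $a$. Cover the incoming half of a circle of either family by overlapping small arcs. Fubini's theorem shows that almost every such circle lies in one class, up to a null set. The two families of circles are coordinate lines on each open hemisphere $\pm\dot x>0$. A second use of Fubini's theorem gives the same conclusion for almost every sphere.

In particular, exchanging the velocities of two meeting points almost always preserves the class. After relabelling and horizontal unfolding, motion with these exchanges is the linear flow on $(\mathbb R/2\mathbb Z)^N$. Meetings are the crossings of $b\cdot\xi\in2\mathbb Z$, where $b=e_i\pm e_j$. At a crossing, the class is also preserved by almost every rotation of $p$ in the space
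$$E_b=\operatorname{span}\{(b,0),(0,e_i),(0,e_j)\}.$$
Random rotations preserve absolute continuity, so these statements can be applied at successive crossings.

**Classes have positive measure.** Fix a typical state, and a time $T$ by which each $b$ has been crossed twice. Infinitesimal rotations $A_j$ at the crossing times $t_j$ change the state at time $T$ by
$$\delta p=\sum_jA_jp,\qquad \delta\xi=\sum_j(T-t_j)(A_jp)_{\rm hor},$$
where the subscript denotes the horizontal part.

Suppose that $\alpha\cdot\delta p+\beta\cdot\delta\xi=0$ for all these variations. Since each $b$ occurs at two different times, both $\alpha$ and $(\beta,0)$ are orthogonal to $Ap$ for every infinitesimal rotation $A$ of every $E_b$. Their projections onto each $E_b$ are therefore multiples of the projection of $p$.

The spaces $E_b$ span $\mathbb R^{2N}$ and are linked through their vertical directions, and all $v_i$ are nonzero. Hence $\alpha$ and $(\beta,0)$ are multiples of $p$, which forces $\beta=0$. The map from the rotations to the final state is thus a submersion. It follows that almost every state has a class of positive measure.

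**There is one class.** A class of positive measure is invariant under the linear flow, which is ergodic for almost every $u$. Up to a null set, membership in the class therefore depends only on $p$. It is also invariant under the rotations of all the $E_b$, and these generate $SO(2N)$. The class has full measure. ∎

### 2. Recovery after a hop

We prove Lemma 5. Under the incoming flux measure, the direction of $a$ is independent of the other variables. The occurrence of a hop and the outgoing direction depend only on this direction and on $\theta$.

Under $\nu_k$, the other variables therefore have a fixed smooth law, independent of the outgoing direction. By Eq. (11), that direction tends uniformly to $(1,0,0)$. The limiting initial law has a smooth density on the states with $v_k=v_{k+1}=0$. We first run the chain from this law with $\varepsilon=0$.

**Impulses add dimensions.** For a subspace $W\subset\mathbb R^2$, let $\Pi_W$ be the linear space of velocities with $(v_k,v_{k+1})\in W$. Let $\Sigma_W$ be the manifold of states just after an event with $p\in\Pi_W$, and let $\mu_W$ be its finite flux measure.

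A collision of family $\pm$ between ranks $j$ and $j+1$ changes $v$ along $e_j\pm e_{j+1}$. Let $W_n$ be the span of the $(k,k+1)$-components of these vectors over the first $n$ steps. It takes only finitely many values.

We claim that, near almost every history, the map from the initial state and the phases to $Z_n$ is a submersion into $\Sigma_{W_n}$. We argue by induction on $n$. Simultaneous events have probability zero, and flights and wall reflections are local diffeomorphisms.

By Lemma 2, an encounter is almost surely regular, and its phases move the outgoing velocity $Rp$ submersively over $\mathcal Gp$. Since $\dot x\ne0$, the tangent space of this orbit at $p$ and the space $\Pi_{W_n}$ together span $\Pi_{W_{n+1}}$. The rotation $R$ preserves the latter space. This proves the claim.

**Eventually $W_n=\mathbb R^2$.** Fix $W\ne\mathbb R^2$, and kill the chain on $\Sigma_W$ when $W$ grows. The killed chain maps $\mu_W$ to a measure no larger than $\mu_W$. To see this at a meeting, count the vectors $(0,e_j\pm e_{j+1})$ that lie in $\Pi_W$:

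- If both do, the scattering preserves the flux measure on each sphere.
- If one does, the surviving encounters belong to the planar billiard formed by that family. This billiard preserves the flux measure on each circle.
- If neither does, no encounter survives.

Let $s(z)$ be the probability of surviving forever. By Lévy's zero–one law, $s(Z_n)\to1$ on survival. The bound on the killed chain then gives $\int s\,d\mu_W\le\mu_W\{s>1-\delta\}$ for every $\delta>0$. Hence
$$\int s\,d\mu_W\le\mu_W\{s=1\}.$$

However, $s<1$ almost everywhere. With mirror velocities, the points simply exchange horizontal velocities, and ranks $k$ and $k+1$ meet after finitely many events. The chain follows this motion arbitrarily closely with positive probability. At that meeting both families have positive probability, and at least one of them enlarges $W$.

Thus $s=0$ almost everywhere. By the claim, the chain enters $\Sigma_W$ with an absolutely continuous law, so it leaves almost surely.

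**Small positive $\varepsilon$.** Choose $n$ and a compact set of histories, of probability at least $1-\delta$, on which all encounters are regular and the map to $Z_n$ is a submersion into the full state space. These histories contain no hop and have bounded duration.

The map depends smoothly on $\varepsilon$ and on the initial direction of $a$. For small $\varepsilon$, all these properties therefore persist with uniform constants. A change of variables bounds the resulting density of $Z_n$ with respect to $\mu$. ∎
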